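\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{assumption}{Assumption}

\title{Causal identification of infectious disease intervention effects\\ in clusters with unmeasured infectiousness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Some infected people transmit far more than others, for reasons that a vaccine trial does not record. In a cluster of three or more, this makes the infection times of a case's contacts dependent. It therefore violates the assumptions under which Cai, Kenah and Crawford identified contagion, susceptibility and infectiousness effects. Their formula is then biased, even in the standard SIR model, and can give the infectiousness effect the wrong sign.
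We show that exposure-controlled potential infection outcomes remain nonparametrically identified when any specified set of cluster members has unmeasured infectiousness of arbitrary form, provided these members act as competing sources. The earlier theorem is the case in which the set is empty.
For pairwise transmission, we give a necessary and sufficient condition for identification under any combination of five kinds of unmeasured cause. In particular, unrestricted infectiousness and unrestricted susceptibility can each be allowed, but not both. Both can be allowed if susceptibility acts proportionally and there is a latent period.
Under unmeasured infectiousness alone, the whole joint law of a case's transmission times is identified, and can be estimated at the root-$N$ rate without smoothing.
\end{abstract}

\section{Introduction}

Vaccine studies in households ask whether vaccination protects the recipient and whether it makes the recipient less likely to infect others. Both questions are difficult because each member's outcome is part of the other members' exposure \citep{halloran1995,hudgens2008}. A further difficulty is that cases are not alike. They differ in how long they remain infectious, how much pathogen they shed, and how they behave \citep{lloydsmith2005}, and they may respond differently to a vaccine \citep{becker1998}. Little of this variation is measured.

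Causal analyses of transmission began with pairs in which infection travels in one direction \citep{vanderweele2012}. \citet{cai2021pairs} treated symmetric pairs in continuous time, and \citet{ckc} treated clusters of any size. The main theorem of \citep{ckc} identifies the risk that an individual would face if all treatments and all other members' infection times were fixed. It requires the waiting times to infection of different members to be independent given measured covariates. General continuous-time g-formulas also rest on exchangeability given the observed past \citep{ryalen2026}. Unmeasured infectiousness breaks this independence as soon as a case has two contacts, because the escape of one contact is evidence that the other faces a weak source. Randomizing the vaccine does not help, and dependent competing risks are in general not identified \citep{tsiatis1975}.

Transmission models deal with this variation in several ways. Pairwise survival analysis leaves the transmission hazard unspecified, or models it by regression, but treats infectious periods as known and transmission times as independent given what is observed \citep{kenah2013,kenah2015,sharker2024}. Data augmentation allows unobserved infectious periods within a parametric family \citep{oneill1999,cauchemez2004}. Final-size methods allow a general infectious period distribution \citep{ball1986,addy1991}, but they concern the end of an outbreak and not the risk under a given exposure history. Work on unmeasured confounding of contagion includes negative results \citep{shalizi2011}, identifiability results for independent cascades \citep{feng2021}, and sensitivity bounds \citep{clark2026}. We know of no nonparametric identification result for exposure-controlled outcomes under unmeasured infectiousness.

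In this paper, we extend the main theorem of \citep{ckc} to any set $D$ of members with unmeasured infectiousness (Theorem~\ref{thm:main}). The choice $D=\emptyset$ gives the earlier result. Members of $D$ must act as competing sources, a condition that cannot be dropped. The extension uses no instrument, proxy, parametric model, or information on who infected whom. It rests on the observation that infection of a third member does not end the follow-up of the focal individual. It only adds a source, whose average effect can be learned from clusters in which that member was infected first. The resulting equations refer to one another, but they have exactly one solution. Our weights are related to the Wald-type identity of \citet{ball1986} and to the removal of treatment effects in structural nested models \citep{robins1994,seaman2020}.

One would like to allow every kind of individual heterogeneity at once. Theorem~\ref{thm:sharp} shows that this is impossible, and determines which combinations can be allowed. Theorem~\ref{thm:joint} identifies and estimates the full transmission law, and Theorem~\ref{thm:prop} recovers identification with both unmeasured infectiousness and unmeasured susceptibility under a proportional hazards structure. Proofs are in the Appendix.

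\section{Setting and notation}

We use the framework of \citep{ckc}. Independent clusters of $n\ge2$ initially uninfected members are followed on $[0,c]$. Member $k$ has treatment $X_k\in\{0,1\}$ and infection time $T_k\in(0,\infty]$. We observe $\X=(X_1,\ldots,X_n)$, baseline covariates, and the infections that occur by time $c$. Every statement is conditional on the covariates, which we omit from the notation.

Fix an allocation $\x$ and a focal individual $i$, and let $J$ be the set of other members. A \emph{history} is a vector $h=(t_j)_{j\in J}\in(0,\infty]^J$, and $\emptyset$ is the history with no infections. The observed history is $H=(T_j)_{j\in J}$. Let $H^*$ be the history that would occur under $\x$ if $i$ could not transmit. Let $T_i(\x,h)$ be the infection time of $i$ when the treatments are set to $\x$ and the history to $h$, and put $Y_i(t;\x,h)=\ind{T_i(\x,h)\le t}$. Our target is
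\[
S(t\mid h)=1-\E[Y_i(t;\x,h)],\qquad t\le c .
\]
The exposure-controlled contagion, susceptibility and infectiousness effects of \citep{ckc} are contrasts of $1-S$ obtained by changing $h$, $x_i$, and the treatments of others, respectively. ``Almost every history'' refers to Lebesgue measure on the infection times before $t$, separately for each set of infected members.

Our main example is the \emph{pairwise model}. Member $k$ would be infected from outside the cluster at time $W_k=W_k(x_k)$. Once infected, $j$ makes infectious contact with $k$ after a delay $\tau_{jk}=\tau_{jk}(x_j,x_k)$. These \emph{latent times} take values in $(0,\infty]$ and are independent of $\X$, and
\begin{equation}
T_k=\min\Big\{W_k,\ \min_{j\ne k}(T_j+\tau_{jk})\Big\},\qquad
T_i(\x,h)=\min\Big\{W_i,\ \min_{j\in J}(t_j+\tau_{ji})\Big\}.
\label{eq:pairwise}
\end{equation}
Thus $T_k$ is the length of a shortest path from outside the cluster to $k$, and $H^*$ is computed in the same way with $i$ deleted. Unmeasured infectiousness of $j$ makes the \emph{row} $(\tau_{jk})_{k\ne j}$ dependent, as in the locally dependent random graphs of \citet{kuulasmaa1982}. Section~\ref{sec:main} does not assume the pairwise model.

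\section{Identification of average potential infection outcomes}\label{sec:main}

\subsection{Assumptions}

Fix a set $D\subseteq J$. Each $j\in D$ has an unmeasured characteristic $V_j$, which we call its infectiousness. It may take values in any standard Borel space, so it can be an entire shedding curve. For $j\notin D$ we take $V_j$ to be constant, and we write $V=(V_j)_{j\in J}$. For a history $h$ with $t_k<\infty$, let $g_k(h)$ be the history that retains only the infections of members of $J\setminus D$ strictly before $t_k$. The assumptions below are made for all $t\le c$.

\begin{assumption}[Consistency and treatment exchangeability]\label{as:cons}
$\Pr(\X=\x)>0$, and $\X$ is independent of $(H^*,T_i(\x,H^*))$. When $\X=\x$, we have $T_i=T_i(\x,H^*)$, and $H$ and $H^*$ contain the same infections up to time $T_i$.
\end{assumption}

Assumption~\ref{as:cons} links potential and observed outcomes. Its independence condition holds in a randomized trial.

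\begin{assumption}[Infectiousness acts only after infection]\label{as:dormant}
$H^*=\Phi(V,\xi)$ for a measurable map $\Phi$, where $\xi$ and the $V_j$ are mutually independent. If $j$ has infection time $t_j$ in $\Phi(v,e)$, then changing $v_j$ alone leaves the history on $[0,t_j]$ unchanged.
\end{assumption}

Once $j$ is infected, $V_j$ may affect the other members of $J$ in any way. The noise $\xi$ is unrestricted, so these members may also share exposures among themselves.

\begin{assumption}[Exposure exchangeability given infectiousness]\label{as:exch}
There is a measurable version $S(t\mid h,v)$ of $\Pr(T_i(\x,h)>t\mid V=v)$ such that
\[
\Pr\big(T_i(\x,H^*)>t\mid H^*,V\big)=S(t\mid H^*,V).
\]
\end{assumption}

Assumption~\ref{as:exch} holds if the process $T_i(\x,\cdot)$ is independent of $H^*$ given $V$. The proof in \citep{ckc} uses this independence without conditioning on $V$.

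\begin{assumption}[Members of $D$ are competing sources]\label{as:factor}
There are nonnegative measurable functions $\rho_0$ and $\rho_k$, $k\in J$, such that
\[
S(t\mid h,v)=\rho_0(t)\prod_{k:\,t_k<t}\rho_k\big(t\mid g_k(h),t_k,v_k\big).
\]
\end{assumption}

Each infection multiplies the probability that $i$ escapes by a factor. This factor may depend on calendar time, on the new case's infectiousness, and on all earlier infections outside $D$. The restriction is that an infection in $D$ does not modify the factors of later infections. When $D=\emptyset$ and $S>0$, the product telescopes, and the assumption says only that future infections do not matter.

\begin{assumption}[Positivity and regularity]\label{as:pos}
$S(t\mid h)>0$ for all $h$, and the finite times in $H^*$ are almost surely distinct. Given $\X=\x$, the observed infections have no ties, and each uninfected member $k$ has a hazard $\lambda_k\le K$ given the observed past, for some constant $K$. For $k\in J$, this hazard is positive as long as no member of $D\cup\{i\}$ has been infected.
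\end{assumption}

For example, consider an SIR or SEIR epidemic with bounded contact rates and positive, bounded external hazards. If its latent and infectious periods are independent across members, then Assumptions~\ref{as:cons}--\ref{as:pos} hold with $D=J$, whatever the law of these periods.

\subsection{Identification of exposure-controlled outcomes}

Fix $t\le c$. We work with states of the cluster that carry no information about $V$.

\begin{defn}[Landmark]
A landmark is a triple $\ell=(g,s,k)$. Here $0<s<t$, the history $g$ has infections only in $J\setminus D$ and only before $s$, and $k$ is either $0$ or a member of $J$ uninfected in $g$. The history $h_\ell$ adds to $g$ an infection of $k$ at time $s$, or nothing if $k=0$.
\end{defn}

Let $\E_\ell$ denote expectation given that $\X=\x$, that $T_i>s$, and that $H$ agrees with $h_\ell$ on $[0,s]$. Define the counterfactual escape probabilities
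\begin{equation}
q_k(g,s)=\frac{S(t\mid h_\ell)}{S(s\mid h_\ell)},\qquad \ell=(g,s,k).
\label{eq:q}
\end{equation}
For any positive measurable function $p$ on landmarks, define
\begin{equation}
(\cK p)_k(g,s)=\E_\ell\Bigg[\ind{T_i>t}\prod_{j\in J:\ s<T_j<t}\frac{p_0(g_j(H),T_j)}{p_j(g_j(H),T_j)}\Bigg].
\label{eq:K}
\end{equation}
The operator $\cK$ depends only on the distribution of the observed data.

\begin{lem}[Removal of later infections by weighting]\label{lem:weight}
Under Assumptions~\ref{as:cons}--\ref{as:pos}, $q=\cK q$ almost everywhere. Moreover,
\begin{align}
S(t\mid\emptyset)&=\E\Bigg[\ind{T_i>t}\prod_{j\in J:\,T_j<t}\frac{q_0(g_j(H),T_j)}{q_j(g_j(H),T_j)}\ \Bigg|\ \X=\x\Bigg],\label{eq:S0}\\
S(t\mid h)&=S(t\mid\emptyset)\prod_{j:\,t_j<t}\frac{q_j(g_j(h),t_j)}{q_0(g_j(h),t_j)}.\label{eq:Sh}
\end{align}
\end{lem}

The weight attached to a new case is the reciprocal of that case's \emph{average} effect on $i$. It cancels the actual effect in expectation, because nothing that has happened so far is informative about the new case's infectiousness. The weights are themselves unknown, but our main result shows that the equation determines them.

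\begin{thm}[Identification under unmeasured infectiousness]\label{thm:main}
Suppose Assumptions~\ref{as:cons}--\ref{as:pos} hold for some specified $D\subseteq J$. Up to null sets, $q$ is the only solution of $p=\cK p$ with values in $(0,1]$. The iterates $q^{(0)}=1$ and $q^{(m+1)}=\min\{1,\cK q^{(m)}\}$ satisfy
\[
|q^{(m)}-q|\le (Ct)^m/m!\quad\text{almost everywhere},
\]
where $C$ depends only on $n$, $K$ and $c$. Consequently \eqref{eq:S0} and \eqref{eq:Sh} identify $\E[Y_i(t;\x,h)]$ for almost every history $h$.
\end{thm}

When $D=J$, every landmark has $g=\emptyset$, and the unknowns are $n$ functions of one variable. At the other extreme the solution has a closed form. Write $\lambda_i(u\mid h)$ for the observed hazard of $i$ at time $u$ when the infections before $u$ are those of $h$.

\begin{cor}[The theorem of Cai, Kenah and Crawford]\label{cor:ckc}
If $D=\emptyset$, then for almost every $h$, $S(t\mid h)$ equals
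\begin{equation}
S^{\mathrm{haz}}(t\mid h)=\exp\Big\{-\int_0^t\lambda_i(u\mid h)\dd u\Big\}.
\label{eq:haz}
\end{equation}
In this case the bound $\lambda_k\le K$ may be replaced by integrability of the hazards.
\end{cor}

Splitting the integral at the infection times in $h$ gives the sum of products in Theorem~1 of \citep{ckc}. Section~\ref{sec:compare} shows that \eqref{eq:haz} fails when $D\neq\emptyset$.

\section{Limits of identification}

We now ask how much unmeasured heterogeneity any method could allow. Consider the pairwise model with the following kinds of unmeasured cause.

\begin{center}
\begin{tabular}{ll}
\toprule
Unmeasured cause & Latent times on which it acts\\
\midrule
Susceptibility of $k$ & $W_k$ and $\tau_{jk}$ for all $j$\\
Infectiousness of $j$ & $\tau_{jk}$ for all $k$\\
Contact between $j$ and $k$ & $\tau_{jk}$ and $\tau_{kj}$\\
Shared exposure & all $W_k$\\
Shared environment & all $\tau_{jk}$\\
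\bottomrule
\end{tabular}
\end{center}

A \emph{pattern} lists the causes that are allowed. It consists of a set $\mathcal U$ of members with unmeasured susceptibility, a set $\mathcal V$ with unmeasured infectiousness, a set of pairs with unmeasured contact, and any of the two shared causes. In a model with this pattern, each latent time is a measurable function of the relevant treatments, its own noise term, and the causes that act on it. Causes and noise terms are mutually independent, and their laws and the functions are arbitrary. We require that every allocation have positive probability and satisfy Assumption~\ref{as:pos} with $D=\emptyset$. The pattern is \emph{identifying} if any two such models with the same observed distribution have the same $\E[Y_i(t;\x,h)]$ for all $t\le c$, $\x$ and $h$.

\begin{thm}[Characterization of identifying patterns]\label{thm:sharp}
Let $n\ge3$. A pattern is identifying if and only if both of the following hold:
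\begin{enumerate}
\item[(a)] it contains neither shared exposure nor shared environment;
\item[(b)] $i\notin\mathcal U$ or $\mathcal V\subseteq\{i\}$.
\end{enumerate}
If (b) fails or shared environment is allowed, then even the sign of the infectiousness effect is not identified. This remains so if one also observes who infected whom.
\end{thm}

The identifying patterns are covered by Theorem~\ref{thm:main} with $D=J$ or $D=\emptyset$. The reason for (b) is that a direct contact from $j$ to $i$ leaves no trace when the route through a third member $k$ is faster. The infectiousness of $j$ can determine the first step of that route, and the susceptibility of $i$ the second. Together they can then alter $\tau_{ji}$ exactly when it is invisible. This construction satisfies Assumptions~\ref{as:cons}--\ref{as:exch} and \ref{as:pos} with $D=J$, so Assumption~\ref{as:factor} cannot be removed from Theorem~\ref{thm:main}.

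\section{Statistical identification using pairwise models}

\subsection{The joint law of transmission times}

When infectiousness is the only unmeasured cause, the data determine more than the risk of one individual. Fix $\x$, condition on $\X=\x$, and choose $b\in(0,c)$. Define
\[
F_k(t)=\Pr(W_k>t),\qquad G_j(\bu)=\Pr(\tau_{jk}>u_k\text{ for all }k\ne j),\qquad \bu\in[0,b]^n,
\]
and let $G_{jk}(u)=\Pr(\tau_{jk}>u)$. The function $G_j$ does not depend on $u_j$.

\begin{assumption}[Independent rows]\label{as:rows}
In the pairwise model, $W_1,\ldots,W_n$ and the $n$ rows $(\tau_{jk})_{k\ne j}$ are mutually independent. Each $F_k$ is continuous, with $F_k(c-b)<1$ and $F_k(c)>0$, and each $G_j(b,\ldots,b)$ is positive.
\end{assumption}

The law of a row is otherwise arbitrary. It may have atoms, and one case may infect several others simultaneously.

The functions $F_k$ are identified on $[0,c]$ from the first infection in each cluster, because the $W_k$ are independent competing risks. Let $\cA_j$ be the event that $j$ is the sole first case and $T_j\le c-b$. On this event, put $\Delta_k=T_k-T_j$. Call $P=(P_1,\ldots,P_n)$ \emph{admissible} if each $P_j:[0,b]^n\to(0,1]$ is measurable, does not depend on $u_j$, and equals $1$ at the origin. For admissible $P$, set
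\begin{equation}
(\cM P)_j(\bu)=\E\Bigg[\prod_{k\ne j}\frac{\ind{\Delta_k>u_k}\,F_k(T_j)}{F_k(T_j+u_k)\,P_k\big((\bu-\Delta_k)^+\big)}\ \Bigg|\ \cA_j\Bigg].
\label{eq:M}
\end{equation}
On the right, $u_j$ is set to zero, and subtraction and positive parts are coordinatewise. Only infections up to time $T_j+b\le c$ enter this expression.

Given $N$ independent clusters with the same allocation and covariates, let $\widehat F_k$ be the Kaplan--Meier estimator based on first infections. Let $\widehat\cM$ be \eqref{eq:M} with $\widehat F_k$ in place of $F_k$ and a sample mean in place of the expectation. We estimate $G$ by solving
\begin{equation}
\widehat G=\min\{1,\widehat\cM\widehat G\}.
\label{eq:Ghat}
\end{equation}
This is a finite recursion, because the lags $\Delta_k$ in a sample are bounded away from zero.

\begin{thm}[Identification and estimation of the transmission law]\label{thm:joint}
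Under Assumption~\ref{as:rows}, $G$ is the only admissible solution of $P=\cM P$. With probability tending to one, \eqref{eq:Ghat} has a unique admissible solution, and
\[
\max_j\sup_{\bu\in[0,b]^n}|\widehat G_j(\bu)-G_j(\bu)|=O_p(N^{-1/2}).
\]
Hence $S(t\mid h)=F_i(t)\prod_{j\in J}G_{ji}((t-t_j)^+)$ is identified, and is estimated at the same rate uniformly over $t\le c$ and histories with $t-t_j\le b$ for all $j$. The law of $H^*$ on $[0,b]$ is also identified.
\end{thm}

The marginal functions $G_{jk}$ form a closed subsystem. For $n=3$, one of its equations is
\[
G_{13}(u)=\E\bigg[\frac{\ind{\Delta_3>u}\,F_3(T_1)}{F_3(T_1+u)\,G_{23}((u-\Delta_2)^+)}\ \bigg|\ \cA_1\bigg].
\]
Theorem~\ref{thm:joint} also identifies, for $t\le b$, the average of $S(t\mid h)$ over the law of $H^*$ under any other allocation satisfying Assumption~\ref{as:rows}. This gives exposure-marginalized effects in which the history is drawn independently of the cluster.

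\subsection{Unmeasured susceptibility and infectiousness together}

By Theorem~\ref{thm:sharp}, some structure is needed to allow both kinds of heterogeneity. We consider susceptibility that multiplies all hazards acting on an individual, as measured covariates do in the Cox-type model of \citep{kenah2015,ckc}.

\begin{assumption}[Proportional susceptibility]\label{as:prop}
Given random variables $Z_k\in[0,\infty)$ and random functions $\gamma_{jk}\ge0$, the latent times are independent, $W_k$ has hazard $Z_k\alpha_k(t)$, and $\tau_{jk}$ has hazard $Z_k\gamma_{jk}(u)$. The variables $Z_1,\ldots,Z_n$ and the $n$ rows $(\gamma_{jk})_{k\ne j}$ are mutually independent, and $\Pr(Z_k>0)>0$. The $\alpha_k$ are nonrandom, positive and integrable on $[0,c]$, and the $\gamma_{jk}$ are bounded by a constant.
\end{assumption}

All of these laws and functions are unknown, and may depend on the treatments. The $Z_k$ need not have finite moments. An atom at zero represents complete immunity, such as that conferred by an all-or-nothing vaccine.

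\begin{thm}[Identification under proportional susceptibility]\label{thm:prop}
Under Assumption~\ref{as:prop}, $S(t\mid h)$ is identified for all $t\le c$ and all $h$ in each of the following models.
\begin{enumerate}
\item[(a)] There is a latent period: all $\gamma_{jk}$ vanish on $[0,\delta]$ for some $\delta>0$, which may be arbitrarily small and need not be known.
\item[(b)] Members share a force of infection, so that $\alpha_k=\alpha$ and $\gamma_{jk}=\gamma_j$ for all $k$, and the support of $Z_i$ has a limit point in $(0,\infty)$.
\end{enumerate}
\end{thm}

The proof borrows an idea from mixed proportional hazards models, in which variation in a regressor reveals the frailty distribution \citep{elbers1982,abbring2003,brinch2007}. Here the regressor is the onset of exposure, and the dose it delivers is random and unobserved. The independence of the $Z_k$ matters.

\begin{prop}[Dependent susceptibilities]\label{prop:dep}
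Theorem~\ref{thm:prop}(a) is false if $(Z_1,\ldots,Z_n)$ may have an arbitrary joint law, even when $n=2$ and that law is known.
\end{prop}

\section{Comparison to the hazard-based formula}\label{sec:compare}

The error from ignoring unmeasured infectiousness can be computed exactly.

\begin{prop}[Bias of the hazard-based formula]\label{prop:bias}
Suppose Assumption~\ref{as:prop} holds with $Z_k=1$ and $\gamma_{jk}=\gamma_j$. Let $h$ have a single infection, of $j$ at time $t-u$, and put $Q=\exp\{-\int_0^u\gamma_j\}$. Then
\[
S(t\mid h)=F_i(t)\,\E[Q],\qquad S^{\mathrm{haz}}(t\mid h)=F_i(t)\,\big(\E[Q^{n-1}]\big)^{1/(n-1)} .
\]
If $n\ge3$ and $Q$ is not constant, \eqref{eq:haz} strictly understates the risk of infection.
\end{prop}

The proposition applies to the Markov SIR model with unobserved recoveries. For a fixed law of $Q$, the bias increases with cluster size. It can also reverse a conclusion. Let $n=3$. Suppose that $Q$ is $1$ or $0.1$ with equal probability for an unvaccinated case, and that $Q=0.65$ for a vaccinated case. The true infectiousness effect is $(0.55-0.65)F_i(t)=-0.10\,F_i(t)$, so the vaccine is beneficial. Formula \eqref{eq:haz} gives $(\sqrt{0.505}-0.65)F_i(t)\approx+0.06\,F_i(t)$, even in an arbitrarily large randomized trial. Theorems~\ref{thm:main} and \ref{thm:joint} return the true value.

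\section{Discussion}

Unmeasured infectiousness creates dependent competing risks, yet it does not prevent identification. It has no effect before its carrier is infected, and follow-up continues after the competing event. These two facts let us replace the product of observed hazards in \citep{ckc} by the solution of a weighting equation. Among the patterns in Theorem~\ref{thm:sharp}, this method identifies every one that can be identified.

Several limitations remain. We assume exact infection times, and we do not allow a person's infectiousness to depend on their own unmeasured susceptibility. Theorem~\ref{thm:sharp} concerns identification throughout a model. Its counterexample for shared exposure uses an inert vaccine, so an effective vaccine might still serve as an instrument at particular distributions. Theorem~\ref{thm:prop} leaves open the proportional model when neither (a) nor (b) holds, and its proof does not supply a stable estimator. Theorem~\ref{thm:joint} gives a rate within a covariate stratum, but no limit distribution. Finally, we make no claim about natural cross-world effects, which involve the joint law of a person's infectiousness with and without vaccination.

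\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:weight}]
Put $r_k(g,s)=\E[\rho_k(t\mid g,s,V_k)]$. The $V_k$ are independent, so Assumption~\ref{as:factor} gives
\[
S(t\mid h)=\rho_0(t)\prod_{k:\,t_k<t}r_k(g_k(h),t_k).
\]
Since $0<S\le1$, every factor is positive and finite. For $\ell=(g,s,k)$ with $k\ne0$, it follows that $r_k(g,s)=S(t\mid h_\ell)/S(t\mid g)$. Assumption~\ref{as:factor} at time $s$ gives $S(s\mid h_\ell)=S(s\mid g)$. Hence $r_k=q_k/q_0$, which proves \eqref{eq:Sh}.

Let $\sigma_1<\sigma_2<\cdots$ be the finite infection times in $H^*$, and let $\kappa_a$ be the member infected at $\sigma_a$. Put $\sigma_a=\infty$ and $\kappa_a=0$ if there are fewer than $a$ infections. Let $\mathcal F_a$ be generated by $(\sigma_b,\kappa_b)$ for $b\le a$ and $V_{\kappa_b}$ for $b<a$, with $V_0$ constant.

Fix distinct $k_1,\ldots,k_a\in J$, and consider the event $B=\{\kappa_1=k_1,\ldots,\kappa_a=k_a\}$. On $B$, every $j\notin\{k_1,\ldots,k_{a-1}\}$ has infection time at least $\sigma_a$. By Assumption~\ref{as:dormant}, we can change these $V_j$ one at a time without changing the history on $[0,\sigma_a]$. Thus $B$, and the times $\sigma_1,\ldots,\sigma_a$ on $B$, are determined by $(\xi,V_{k_1},\ldots,V_{k_{a-1}})$. This vector is independent of $V_{k_a}$. So on $B$, the conditional law of $V_{k_a}$ given $\mathcal F_a$ is its marginal law.

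Define
\[
\zeta_a=\frac{\rho_{\kappa_a}(t\mid g_{\kappa_a}(H^*),\sigma_a,V_{\kappa_a})}{r_{\kappa_a}(g_{\kappa_a}(H^*),\sigma_a)}\quad\text{if }\sigma_a<t,\qquad \zeta_a=1\quad\text{otherwise}.
\]
The history $g_{\kappa_a}(H^*)$ is $\mathcal F_a$-measurable, so $\E[\zeta_a\mid\mathcal F_a]=1$. Also $\zeta_a$ is $\mathcal F_{a+1}$-measurable. Only finitely many factors differ from one, so iterated conditioning gives
\begin{equation}
\E\Big[\prod_{b\ge a}\zeta_b\ \Big|\ \mathcal F_a\Big]=1.
\label{eq:mart}
\end{equation}

Take a landmark $\ell=(g,s,k)$ with $a-1$ infections in $g$. Let $\E^*_\ell$ condition only on $H^*$ agreeing with $h_\ell$ on $[0,s]$. This fixes the first $a-1$ infections, and specifies either $(\sigma_a,\kappa_a)=(s,k)$ or, if $k=0$, that $\sigma_a>s$. The conditioning information is therefore $\mathcal F_a$-measurable. Write $T^*=T_i(\x,H^*)$, and let $\Pi$ be the product of $1/r_{\kappa_b}(g_{\kappa_b}(H^*),\sigma_b)$ over those $b$ with $s<\sigma_b<t$. The first $a-1$ cases lie outside $D$, so their factors $\rho$ equal their factors $r$. Hence, under $\E_\ell^*$,
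\[
S(t\mid H^*,V)\,\Pi=S(t\mid h_\ell)\prod_{b\ge a}\zeta_b,\qquad S(s\mid H^*,V)=S(s\mid h_\ell).
\]
By Assumption~\ref{as:exch} and \eqref{eq:mart},
\[
\E^*_\ell[\ind{T^*>t}\,\Pi]=S(t\mid h_\ell),\qquad \E^*_\ell[\ind{T^*>s}]=S(s\mid h_\ell).
\]
The ratio of the right sides is $q_k(g,s)$. By Assumption~\ref{as:cons}, the ratio of the left sides is $(\cK q)_k(g,s)$. This holds at almost every landmark under the observed law, and hence at Lebesgue-almost every landmark, since Assumption~\ref{as:pos} gives landmarks a positive density. The same calculation with $a=1$, $s=0$ and no conditioning proves \eqref{eq:S0}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\epsilon=e^{-nKc}$. Given a landmark at time $s$, the probability that nobody is infected in $(s,t]$ is at least $\epsilon$. On that event the integrand in \eqref{eq:K} equals one, so $\cK p\ge\epsilon$ for every positive $p$. Therefore $q$, every other solution with values in $(0,1]$, and every iterate $q^{(m)}$ take values in $[\epsilon,1]$ almost everywhere.

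Suppose $p$ and $p'$ take values in $[\epsilon,1]$, and $|p_k(g,s)-p'_k(g,s)|\le f(s)$ almost everywhere for all $k$. Each ratio in \eqref{eq:K} is at most $1/\epsilon$. Replacing $p$ by $p'$ changes the ratio for $j$ by at most $2\epsilon^{-2}f(T_j)$. There are at most $n-1$ ratios, so their product changes by at most $2\epsilon^{-n}\sum_jf(T_j)\ind{s<T_j<t}$.

Exceptional null sets do not affect this bound. Each pair $(g_j(H),T_j)$ has a density, so it falls in such a set with probability zero. By Fubini's theorem and positivity, the same is true conditionally on almost every landmark.

Given a landmark, the density of each later $T_j$ is at most $K$. With $C=2nK\epsilon^{-n}$, we obtain
\begin{equation}
|(\cK p)_k(g,s)-(\cK p')_k(g,s)|\le C\int_s^tf(u)\dd u\quad\text{almost everywhere}.
\label{eq:volterra}
\end{equation}
Truncation at one does not increase differences. Start from $f=1$ and use $q=\cK q$. Induction in \eqref{eq:volterra} then gives $|q^{(m)}_k(g,s)-q_k(g,s)|\le\{C(t-s)\}^m/m!$ almost everywhere.

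The same bound holds with any other solution in place of $q$, so all solutions equal $\lim_mq^{(m)}$. This limit depends only on the observed law. It determines $S(t\mid\emptyset)$ through \eqref{eq:S0}, and then $S(t\mid h)$ for almost every $h$ through \eqref{eq:Sh}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ckc}]
This is the competing-risks argument of \citep{ckc}. Condition on the first $a$ infections of $H^*$ forming the history $g$, and let $\sigma$ be the next infection time in $H^*$. For $u$ after the last infection in $g$, Assumptions~\ref{as:exch} and \ref{as:factor} give
\begin{align*}
\Pr(T^*\in\mathrm du,\ \sigma\ge u\mid g)&=-S(\mathrm du\mid g)\Pr(\sigma\ge u\mid g),\\
\Pr(T^*\ge u,\ \sigma\ge u\mid g)&=S(u-\mid g)\Pr(\sigma\ge u\mid g).
\end{align*}
The second quantity is positive when the observed hazards are integrable. By Assumption~\ref{as:cons}, the ratio is $\lambda_i(u\mid g)\dd u$. So $\lambda_i(\cdot\mid g)$ is the hazard of $S(\cdot\mid g)$ after the last infection in $g$. Multiplying over the intervals between the infections in $h$ gives \eqref{eq:haz}.
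\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
\emph{Sufficiency.} Assume (a). Assumption~\ref{as:cons} holds in every pairwise model. The history $H^*$ depends only on $W_k$ and $\tau_{jk}$ with $j,k\in J$. The process $T_i(\x,\cdot)$ depends only on $W_i$ and the $\tau_{ji}$. The only causes that can act on both collections are the infectiousness variables $V_j$, $j\in J$.

If $\mathcal V\subseteq\{i\}$, the two collections are independent, and Theorem~\ref{thm:main} applies with $D=\emptyset$.

If $i\notin\mathcal U$, take $D=J$, and let $\xi$ consist of the remaining causes and noise terms that enter $H^*$. Changing $V_j$ changes only the row of $j$. As all delays are positive, this affects only infections strictly after that of $j$, so Assumption~\ref{as:dormant} holds. Given $V$, the variables $W_i$ and $\tau_{ji}$, $j\in J$, are mutually independent and independent of $H^*$. This gives Assumptions~\ref{as:exch} and \ref{as:factor}, with $\rho_0(t)=\Pr(W_i>t)$ and $\rho_j=\Pr(\tau_{ji}>t-t_j\mid V_j)$. Again Theorem~\ref{thm:main} applies.

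In both cases $S(t\mid h)=\Pr(W_i>t,\ \tau_{ji}>t-t_j\text{ for all }j)$ is jointly left-continuous in the finite $t_j$. Identification for almost every $h$ therefore extends to every $h$.

\emph{Necessity.} Start from a baseline model with independent exponential latent times, whose positive rates may depend on the relevant treatments. It belongs to every pattern.

Suppose (b) fails. Choose $j\in\mathcal V\setminus\{i\}$ and a third member $k$, and put
\[
B(x_j,x_i)=\max_{x_k\in\{0,1\}}\{\tau_{jk}(x_j,x_k)+\tau_{ki}(x_k,x_i)\}.
\]
Form a second model by replacing $\tau_{ji}$ with $\infty$ whenever $\tau_{ji}>B$. This model belongs to the pattern: take the function $\tau_{jk}(\cdot,\cdot)$ as the infectiousness of $j$, and the function $\tau_{ki}(\cdot,\cdot)$ as the susceptibility of $i$. It also belongs to any pattern with shared environment, by taking both functions as that cause.

The edge from $j$ to $i$ is deleted only when the route through $k$ is strictly shorter. Hence all infection times and all infectors are the same in the two models, under every allocation. The history $H^*$ is also unchanged and $S$ can only increase, so Assumption~\ref{as:pos} still holds. Now let $h$ have a single infection, of $j$ at time $t_j<t$. The modification increases $S(t\mid h)$ by
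\[
\Pr(W_i>t)\,\Pr(B<\tau_{ji}\le t-t_j)>0 .
\]
For the statement about signs, let the baseline rates be free of treatment. Making the modification only when $x_j=1$ gives a negative infectiousness effect. Making it only when $x_j=0$ gives a positive one.

Finally, suppose shared exposure is allowed, and again let the baseline rates be free of treatment. Form a second model whose external infection times are the baseline infection times $(T_1,\ldots,T_n)$, and in which every $\tau_{jk}$ is infinite. It belongs to the pattern, satisfies Assumption~\ref{as:pos}, and has the same observed law. Its $S(t\mid h)$ does not depend on $h$, whereas that of the baseline model does.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:joint}]
\emph{The identity $G=\cM G$.} Fix $j$ and $\bu$ with $u_j=0$. The event $\cA_j$ has positive probability and is determined by $W=(W_1,\ldots,W_n)$. On it, $T_j=W_j$. Put $\Delta_j=0$ and
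\[
B_l=\{\tau_{lk}>(u_k-\Delta_l)^+\text{ for all }k\ne l\},\qquad l=1,\ldots,n.
\]
By \eqref{eq:pairwise} and positivity of the delays, on $\cA_j$,
\[
\{\Delta_k>u_k\text{ for all }k\ne j\}=\{W_k>T_j+u_k\text{ for all }k\ne j\}\cap\bigcap_{l=1}^nB_l .
\]
Condition on $W$ and reveal the rows in order of infection, breaking ties by label. The identity $l$ and the infection time of the next member are determined by $W$ and the rows already revealed. The row of $l$ is independent of this information. So $\mathbf 1_{B_l}/G_l((\bu-\Delta_l)^+)$ has conditional mean one; it equals one if $T_l=\infty$. The first row revealed is that of $j$, and $\Pr(B_j\mid W)=G_j(\bu)$. Iterated conditioning gives, on $\cA_j$,
\[
\E\Bigg[\prod_{k\ne j}\frac{\ind{\Delta_k>u_k}}{G_k((\bu-\Delta_k)^+)}\ \Bigg|\ W\Bigg]=G_j(\bu)\prod_{k\ne j}\ind{W_k>T_j+u_k}.
\]
Given $\cA_j$ and $T_j$, the last product has mean $\prod_{k\ne j}F_k(T_j+u_k)/F_k(T_j)$. This proves $G=\cM G$.

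\emph{A stability bound.} Let $\cM'$ be either $\cM$ or $\widehat\cM$, with corresponding probability $\Pr'$ and external survival functions $F'_k$. Suppose $P$ is admissible and $P=\min\{1,\cM'P\}$. When $\min_{k\ne j}\Delta_k>b$, the integrand in \eqref{eq:M} is at least one. Therefore
\[
P_j\ge\pi'_j:=\Pr{}'\Big(\min_{k\ne j}\Delta_k>b\ \Big|\ \cA_j\Big).
\]
The population value satisfies $\pi_j\ge G_j(b,\ldots,b)\prod_kF_k(c)>0$. Let $\epsilon>0$ be a lower bound for both $P$ and $G$. Let $C$ be an upper bound for $n\epsilon^{-n}\prod_kF'_k(c)^{-1}$. Define
\begin{gather*}
d(v)=\max_j\sup_{\bu\in[0,v]^n}|P_j(\bu)-G_j(\bu)|,\qquad \eta=\max_j\sup_\bu|(\cM'G)_j(\bu)-G_j(\bu)|,\\
\theta'(\omega)=\max_j\Pr{}'\Big(\min_{k\ne j}\Delta_k\le\omega\ \Big|\ \cA_j\Big).
\end{gather*}
For $\bu\in[0,v]^n$, the argument $(\bu-\Delta_k)^+$ lies in $[0,v]^n$. If $\Delta_k>\omega$, it lies in $[0,(v-\omega)^+]^n$. Comparing $\cM'P$ with $\cM'G$ one factor at a time gives
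\[
d(v)\le\eta+C\theta'(\omega)\,d(v)+C\,d((v-\omega)^+).
\]
If $C\theta'(\omega)\le1/2$, then $d(v)\le2\eta+2C\,d((v-\omega)^+)$. Since $d(0)=0$, iteration yields
\begin{equation}
d(b)\le2\eta\sum_{m=0}^{\lceil b/\omega\rceil}(2C)^m .
\label{eq:stab}
\end{equation}

\emph{Uniqueness.} On $\cA_j$ all $\Delta_k$ with $k\ne j$ are positive, so the population value $\theta(\omega)$ tends to zero as $\omega\downarrow0$. For $\cM'=\cM$ we have $\eta=0$, and \eqref{eq:stab} gives $P=G$.

\emph{The rate.} For continuous survival and censoring distributions with positive probability of remaining at risk at $c$, the Kaplan--Meier estimator has uniform error $O_p(N^{-1/2})$ on $[0,c]$ \citep{breslow1974}. This applies to $W_k$ censored by $\min_{l\ne k}W_l$. Together with the law of large numbers, it gives fixed $\epsilon$, $C$ and $\omega$ for which the conditions of \eqref{eq:stab} hold for $\widehat\cM$ with probability tending to one.

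On that event, let $\omega_N>0$ be a lower bound for the lags in the sample. Equation \eqref{eq:Ghat} defines $\widehat G$ on $[0,v]^n$ from its values on $[0,(v-\omega_N)^+]^n$, starting from the value one at the origin. All these values are at least $\epsilon$. So there is exactly one admissible solution.

It remains to show that $\eta=O_p(N^{-1/2})$. Replacing $\widehat F_k$ by $F_k$ changes $\eta$ by $O_p(N^{-1/2})$. Let $f_\bu$ be $\mathbf 1_{\cA_j}$ times the integrand of $(\cM G)_j(\bu)$. These functions are uniformly bounded. Since $|G_l(\bu)-G_l(\bu')|\le\sum_{k\ne l}|G_{lk}(u_k)-G_{lk}(u_k')|$, there is a constant $C_1$ with $|f_\bu-f_{\bu'}|\le C_1\sum_{k\ne j}|m_k(u_k)-m_k(u'_k)|$, where
\[
m_k(v)=\mathbf 1_{\cA_j}\Big[\ind{\Delta_k>v}+F_k(T_j+v)+\sum_{l\ne j,k}G_{lk}((v-\Delta_l)^+)\Big].
\]
Each $m_k$ is bounded and nonincreasing in $v$. For $\beta\in(0,1)$, partition $[0,b]$ into $O(\beta^{-2})$ intervals, some possibly single points, on which $\E[m_k]$ varies by at most $\beta^2$. The oscillation of $m_k$ on each interval then has $L_2$ norm $O(\beta)$. Products of these intervals give $O(\beta^{-2n})$ brackets of $L_2$ size $O(\beta)$ that cover $\{f_\bu\}$.

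A class with finite $L_2$ bracketing entropy integral is Donsker \citep[Theorem~19.5]{vdv}. So the sample means of $f_\bu$ have uniform error $O_p(N^{-1/2})$. Dividing by the sample frequency of $\cA_j$ gives $\eta=O_p(N^{-1/2})$, and \eqref{eq:stab} gives the rate.

The formula for $S$ follows from \eqref{eq:pairwise} and independence of the rows. Finally, $F$ and $G$ determine the joint law of all latent times censored at $b$, and hence the law of $H^*$ on $[0,b]$.
\end{proof}

The proof of Theorem~\ref{thm:prop} uses the following lemma.

\begin{lem}[Identification of the external hazard up to scale]\label{lem:scale}
Let $\cL$ be the Laplace transform of a law on $[0,\infty)$ that is not concentrated at zero. Let $A$ be continuous and strictly increasing with $A(0)=0$. Let $\Sigma$ be a nondecreasing process with $\Sigma(0)=0$, whose paths have a common Lipschitz constant. The function
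\[
R(t,u)=\E\big[\cL(A(t)+\Sigma(u))\big],\qquad 0\le u<t\le c,
\]
determines whether $\Sigma$ vanishes almost surely on $[0,c]$. If it does not vanish, $R$ determines $A$ up to a positive factor.
\end{lem}

\begin{proof}
As $\cL$ is strictly decreasing, $R(c,u)=R(c,0)$ if and only if $\Sigma(u)=0$ almost surely. This proves the first claim. If $\Sigma$ does not vanish, it also determines the largest $u_0<c$ at which $\Sigma(u_0)=0$ almost surely.

As $u\downarrow u_0$, we have $\E[\Sigma(u)]>0$, and $\Sigma(u)\to0$ uniformly over paths. For $t\in(u_0,c]$, the mean value theorem gives
\[
\frac{R(t,0)-R(t,u)}{\E[\Sigma(u)]}\longrightarrow-\cL'(A(t)).
\]
Taking ratios at $t$ and $c$ shows that $R$ determines $\cL'(A(t))/\cL'(A(c))$ on $(u_0,c]$.

Put $y(t)=R(t,0)=\cL(A(t))$ and $\phi=\cL^{-1}$. Since $\phi'(y(t))=1/\cL'(A(t))$, we know $\phi'$ up to a positive factor on a nonempty open subinterval of $(y(c),1)$. The function $\phi$ is real-analytic on $(y(c),1)$ and tends to zero at $1$. It is therefore determined on that whole interval up to the same factor, and so is $A=\phi\circ y$.
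\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
Write $A_k(t)=\int_0^t\alpha_k$ and $\Gamma_{jk}(u)=\int_0^u\gamma_{jk}$. Let $\mu_k$ be the law of $Z_k$, with Laplace transform $\cL_k$, and put $\psi_j(z,u)=\E[e^{-z\Gamma_{ji}(u)}]$. Then
\begin{equation}
S(t\mid h)=\int e^{-zA_i(t)}\prod_{j\in J}\psi_j\big(z,(t-t_j)^+\big)\,\mu_i(\mathrm dz),
\label{eq:mix}
\end{equation}
which is continuous in $h$. The $W_k$ are independent, so first infections identify $F_k=\cL_k\circ A_k$ on $[0,c]$. The density $f_k$ of $W_k$ is positive almost everywhere. If every $\Gamma_{ji}$ vanishes, then $S(t\mid h)=F_i(t)$. Lemma~\ref{lem:scale} will show that the data reveal this case, so we may exclude it.

(a) When comparing two models, take $\delta$ to be the smaller of their latent periods. Let $\mathcal T$ be the set of $h\in(0,t)^J$ with $\max_jt_j-\min_jt_j<\delta$, and write $W_J=(W_j)_{j\in J}$. All delays are at least $\delta$. Hence $H^*\in\mathcal T$ if and only if $W_J\in\mathcal T$, and then $H^*=W_J$. Also $W_J$ is independent of $T_i(\x,\cdot)$. For measurable $B\subseteq\mathcal T$, it follows that
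\[
\Pr(T_i>t,\ H\in B)=\int_BS(t\mid h)\prod_{j\in J}f_j(t_j)\dd h .
\]
By continuity, $S(t\mid h)$ is identified on the closure of $\mathcal T$.

Take all $t_j=t-u$ and apply Lemma~\ref{lem:scale} with $\cL=\cL_i$ and $\Sigma=\sum_j\Gamma_{ji}$. This identifies $A_i$ up to scale. We may fix the scale, since multiplying $Z_i$ by a constant and dividing $\alpha_i$ and the $\gamma_{ji}$ by it leaves the model unchanged. Then $F_i=\cL_i\circ A_i$ determines $\cL_i$ on an interval, and hence determines $\mu_i$.

Now fix lags $u_j\in[0,c)$ that differ from one another by less than $\delta$. Let $t$ vary over $(\max_ju_j,c]$, with $t_j=t-u_j$. By \eqref{eq:mix}, we know the Laplace transform of the finite measure $\prod_j\psi_j(z,u_j)\,\mu_i(\mathrm dz)$ on an interval. This determines the measure. By continuity in $z$, it determines $\prod_j\psi_j(z,u_j)$ for every $z$ in the support of $\mu_i$.

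Set all lags equal to $u$, and then change the $j$th lag to $u'$ with $|u'-u|<\delta$. The ratio of the two products is $\psi_j(z,u')/\psi_j(z,u)$. Starting from $\psi_j(z,0)=1$, finitely many such steps determine $\psi_j(z,u)$ for any $u<c$. Formula \eqref{eq:mix} now identifies $S$.

(b) Write $A=A_k$ and $\Gamma_j=\Gamma_{jk}$. For $j\in J$, let $\nu_j$ be the law of $\sum_{k\ne j}Z_k$. The density of the event that $j$ is the first case at time $t-u$, and that nobody else is infected by $t$, is $f_j(t-u)R_j(t,u)$, where
\[
R_j(t,u)=\E\Big[\prod_{k\ne j}\cL_k\big(A(t)+\Gamma_j(u)\big)\Big]=\int e^{-zA(t)}\psi_j(z,u)\,\nu_j(\mathrm dz).
\]
Thus each $R_j$ is identified, by continuity, for all $0\le u<t\le c$. Apply Lemma~\ref{lem:scale} to a $j$ for which $\Gamma_j$ does not vanish. This identifies $A$ up to a scale, which we fix as before. The $F_k$ then determine all $\mu_k$, and hence all $\nu_j$.

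Varying $t$ as in part (a) determines $\psi_j(z,u)$ on the support of $\nu_j$. This support contains a translate of the support of $Z_i$ by a nonnegative number, so it has a limit point in $(0,\infty)$. Since $\psi_j(\cdot,u)$ is analytic on $(0,\infty)$ and equals one at zero, it is determined everywhere. Again \eqref{eq:mix} identifies $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dep}]
Let $i=1$, $\alpha_1=\alpha_2=1$, $\gamma_{12}=0$ and $0<\delta<c$. Let $(Z_1,Z_2)$ be $(1,2)$ or $(2,1)$ with equal probability, and write $\Gamma=\Gamma_{21}$. The observed law depends on $\Gamma$ only through the density of $\{T_2=s,\ T_1>s+u\}$. This density is
\[
\tfrac12e^{-3s}\,\E[\chi(u+\Gamma(u))],\qquad\text{where }\chi(y)=2e^{-y}+e^{-2y}.
\]
In the first model, let $\Gamma(u)=V(u-\delta)^+$ with $V$ uniform on $\{1,2\}$. In the second, use the nonrandom $\widetilde\Gamma$ defined by $\chi(u+\widetilde\Gamma(u))=\E[\chi(u+\Gamma(u))]$. It vanishes on $[0,\delta]$. Since $-\chi'/\chi\in(1,4/3]$ and $1+V\in[2,3]$, logarithmic differentiation gives $1+\widetilde\Gamma'(u)\in[3/2,4]$ for $u>\delta$. So $\widetilde\Gamma$ is the integral of a bounded nonnegative hazard, and the two models have the same observed law.

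When member $2$ is infected at time $t-u$, we have $S=\frac12\E[e^{-t-\Gamma(u)}+e^{-2t-2\Gamma(u)}]$. Fix $u\in(\delta,c)$. If the models agreed for all $t\in(u,c]$, then $\E[e^{-\Gamma(u)}]=e^{-\widetilde\Gamma(u)}$ and $\E[e^{-2\Gamma(u)}]=e^{-2\widetilde\Gamma(u)}$. This would give $e^{-\Gamma(u)}$ zero variance, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bias}]
The formula for $S$ is a case of \eqref{eq:mix}. Put $s=t-u$ and $\Gamma_j(v)=\int_0^v\gamma_j$. Before time $s$, the observed hazard of $i$ is $\alpha_i$. The event that $j$ is the first case at time $s$ is independent of $\gamma_j$. The absence of further infections up to $s+v$ reweights the law of $\gamma_j$ by $e^{-(n-1)\Gamma_j(v)}$. Hence, for almost every $v$,
\[
\lambda_i(s+v\mid h)-\alpha_i(s+v)=\frac{\E[\gamma_j(v)e^{-(n-1)\Gamma_j(v)}]}{\E[e^{-(n-1)\Gamma_j(v)}]}=-\frac1{n-1}\,\frac{\mathrm d}{\mathrm dv}\log\E\big[e^{-(n-1)\Gamma_j(v)}\big].
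\]
Integrating over $v\in[0,u]$ gives the formula for $S^{\mathrm{haz}}$. The strict inequality follows from Jensen's inequality.
\end{proof}

\end{document}
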